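\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\no}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}
\title{Free bosons and principal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the graded embeddings of a principal $W$-algebra of non-critical level into Heisenberg vertex algebras of arbitrary rank, for every simple Lie algebra, apart from two central charges in type $G_2$. For the proof, we extend an embedding locally to the $W$-algebras of Levi subalgebras and show that one of these extensions has no poles.
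\end{abstract}

\section{Introduction}

The theory of $W$-algebras began with Zamolodchikov's algebra $W_3$ (\cite{Z}), and realizations by free bosons have been one of its main tools since \cite{FZ} and \cite{FL}. This paper determines these realizations for the principal $W$-algebras.

Let $V$ be a finite dimensional complex vector space with a non-degenerate symmetric bilinear form, and let $\cH(V)$ be its Heisenberg vertex algebra. Let $\cW^k(\g)$ be the universal principal $W$-algebra (\cite{FF1}) of a simple Lie algebra $\g$ at a level $k\neq-h^\vee$. A {\it free boson realization} is an injective homomorphism
\begin{equation*}
\phi\colon\cW^k(\g)\to\cH(V)
\end{equation*}
which preserves conformal weights. The basic example is the {\it Miura map} $\cW^k(\g)\to\cH(\h)$, where $\h$ is a Cartan subalgebra.

The relations of $\cW^k(\g)$ are non-linear, so realizations cannot be tensored. Instead, one uses the fact that the Miura map factors through the $W$-algebra of a Levi subalgebra (\cite{Wa}, \cite{LP}, \cite{BFN} and \cite{G}). This is called the parabolic induction, or the coproduct in type $A$. For a set $S$ of pairwise orthogonal simple roots, it reads
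\begin{equation*}
\cW^k(\g)\to\cH(S^\perp)\otimes\bigotimes_{\beta\in S}\Vir_\beta,
\end{equation*}
where each $\Vir_\beta$ is a Virasoro vertex algebra. We can realize $\Vir_\beta$ on a space $N_\beta$ of any positive dimension by choosing a background charge $Q_\beta\in N_\beta$. The result is a realization
\begin{equation*}
\Phi_{S,Q}\colon\cW^k(\g)\to\cH\Big(S^\perp\oplus\bigoplus_{\beta\in S}N_\beta\Big).
\end{equation*}
These realizations were found in the study of $W$-gravity and $W$-strings (\cite{R}, \cite{DDR}, \cite{LPSX}, \cite{LPSW}, \cite{Wa} and \cite{LP}). Different realizations give different string theories, and for this reason Lu and Pope \cite{LP} proposed to look for all of them.

For $\g=\mathfrak{sl}(3)$, the answer is known. Romans \cite{R} showed that the leading terms of a realization form a cubic Jordan algebra. These algebras consist of one infinite series, which gives the maps $\Phi_{S,Q}$, and four ``magical'' algebras with $\dim V=5,8,14,26$. Mohammedi \cite{M} excluded the first two magical cases. Figueroa-O'Farrill \cite{F} excluded the other two by a computer calculation and pointed out the lack of a uniform argument. To our knowledge, no classification was known for any other $\g$ of rank at least two, not even for $\mathfrak{sl}(4)$.

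We prove that the known list is complete.
\begin{Theorem}\label{Main}
Let $\g$ be a simple Lie algebra and $k\neq-h^\vee$. If $\g$ is of type $G_2$, assume that the central charge is not $\pm2$. Then every free boson realization $\cW^k(\g)\to\cH(V)$ is the composition of some $\Phi_{S,Q}$ with the map induced by an isometric embedding $S^\perp\oplus\bigoplus_{\beta\in S}N_\beta\to V$.
\end{Theorem}
Here $S$ consists of simple roots, except at the one or two levels $k+h^\vee=(\alpha,\alpha)/2$ with $\alpha$ a root. At those levels more roots are allowed (Definition~\ref{Standard}). Outside a finite set of levels, injectivity is automatic (Proposition~\ref{Dominant}). The two excluded central charges in type $G_2$ remain open. We also do not consider realizations modulo null fields in the sense of \cite{BBR}.

The theorem shows that the Miura map is the only realization with $\dim V=\dim\h$. In the simply laced case, it also characterizes the parabolic induction among the embeddings into tensor products of $W$-algebras (Corollary~\ref{Cor2}). The magical cases are excluded without any computation (Remark~\ref{Magic}).

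We do not classify the leading terms first, as was done for $W_3$. We use the localization of vertex algebras over a formal parameter (\cite{AKM}), flat coordinates for Poisson brackets of hydrodynamic type (\cite{DN}), and complex versions of the sections and curvature spheres of isoparametric submanifolds (\cite{T}). With these tools we attach two numbers $m_\gamma$ and $p_\gamma$ to each root $\gamma$. The relations among these numbers produce a set $S$ and a Weyl chamber. We then show that $\phi$ extends to the algebra determined by $S$ and this chamber.

\section{Principal $W$-algebras}

A {\it quadratic space} is a space $V$ as in the introduction. We write $|x|^2=(x,x)\in\CC$ and call $x$ a unit vector if $|x|^2=1$. Let $x_1,\dots,x_n$ be orthonormal coordinates. The vertex algebra $\cH(V)$ is generated by the $x_a$ with $[{x_a}_\lambda x_b]=\delta_{a,b}\lambda$. By normal ordering, we identify it with the polynomial ring in the variables $x_a^{(j)}=\partial^jx_a$. The variable $x_a^{(j)}$ has weight $j+1$ and {\it differential degree} $j$. The {\it symbol} $\bar f\in\CC[V]$ of $f\in\cH(V)$ is its component of differential degree zero. For $V=\h$ and $v\in\h$, we denote by $J_v$ the generator whose symbol is the function $y_v=(v,y)$ of $y\in\h$.

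Let $r=\dim\h$, let $W$ be the Weyl group, and let the long roots have square length $2$. We fix $b$ with $b^2=(k+h^\vee)^{-1}$. For a root $\alpha\in\h$, we put
\begin{equation}\label{q}
\beta=\frac{\alpha}{|\alpha|},\qquad q_\beta=\frac{b|\alpha|}{2}-\frac{1}{b|\alpha|}.
\end{equation}
From now on, ``root'' means one of these unit vectors, and $R$ is the set of them. The letter $C$ always denotes a positive system of $R$.

A subset $P\subset R$ is {\it parabolic} if it equals $R_y=\{\gamma\in R\mid y_\gamma=0\}$ for some $y\in\h$. The stabilizer of such a point $y$ is the Weyl group $W_P$ of $P$. We denote the span of $P$ by $\h_P$ and the orthogonal projection to $\h_P$ by $y\mapsto y_P$. We say that $P$ is {\it $C$-standard} if $\h_P$ is spanned by simple roots of $C$. Every parabolic subset is $C$-standard for some $C$.

We write $\cW=\cW^k(\g)$. The following theorem collects the known properties of the Miura map and the parabolic induction which we use.
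\begin{Theorem}[Chapter 15 in \cite{FBZ}, Section 5 in \cite{A} and Theorem A in \cite{G}]\label{Known}
There are injective graded homomorphisms $\mu_C\colon\cW\to\cH(\h)$ with $\mu_{\sigma C}=\sigma\circ\mu_C$ for $\sigma\in W$. For each $C$-standard $P$, the image $\cW_{P,C}\subset\cH(\h)$ of the Miura map of the corresponding Levi subalgebra has the following properties.
\begin{enumerate}
\item It contains $\mu_C(\cW)=\cW_{R,C}$.
\item It is freely generated by $r$ homogeneous elements whose symbols freely generate $\CC[\h]^{W_P}$.
\item It is the tensor product of $\cH(P^\perp)$ and a subalgebra of $\cH(\h_P)$ with the conformal vector
\begin{equation*}
T_{P,C}=\frac12\sum_iJ_{v_i}^2+\sum_{\gamma\in P\cap C}q_\gamma\partial J_\gamma
\quad\text{of central charge}\quad
c_P=\dim\h_P-12\Big|\sum_{\gamma\in P\cap C}q_\gamma\gamma\Big|^2,
\end{equation*}
where $\{v_i\}$ is an orthonormal basis of $\h_P$.
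\end{enumerate}
\end{Theorem}
We fix free generators $w_1,\dots,w_r$ of $\cW$ of weights $d_1,\dots,d_r$, where $w_1$ is the conformal vector. The symbols of the $\mu_C(w_i)$ do not depend on $C$. They form the quotient map $\pi\colon\h\to\h/W=\CC^r$.

For $\beta\in R$, let $\Vir_\beta$ be the subalgebra generated by $T_\beta=\frac12J_\beta^2+q_\beta\partial J_\beta$. If $\beta$ is a simple root of $C$, then
\begin{equation}\label{RankOne}
\mu_C(\cW)\subset\cH(\beta^\perp)\otimes\Vir_\beta.
\end{equation}
If moreover $q_\beta=0$, the reflection $s_\beta$ fixes the right hand side pointwise, so that $\mu_{s_\beta C}=\mu_C$. Hence $\mu_C$ depends only on $C\cap R^*$, where $R^*=\{\gamma\in R\mid q_\gamma\neq0\}$.

\begin{Definition}\label{Standard}
A root is {\it $C$-admissible} if it is a simple root of a positive system $C'$ with $C'\cap R^*=C\cap R^*$. When $R^*=R$, this just means a simple root of $C$. Let $S$ be a possibly empty set of pairwise orthogonal $C$-admissible roots. By \eqref{RankOne}, $\mu_C(\cW)$ is contained in
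\begin{equation*}
\cW_S=\cH(S^\perp)\otimes\bigotimes_{\beta\in S}\Vir_\beta.
\end{equation*}
For each $\beta\in S$, choose a quadratic space $N_\beta$ of dimension at least two and $Q_\beta\in N_\beta$ such that
\begin{equation}\label{Charge}
\dim N_\beta-12|Q_\beta|^2=1-12q_\beta^2.
\end{equation}
We define $\Phi_{S,Q}$ as the composition of $\mu_C$ with the homomorphism
\begin{equation*}
\cW_S\to\cH\Big(S^\perp\oplus\bigoplus_{\beta\in S}N_\beta\Big),\qquad J_v\mapsto(v,x),\qquad T_\beta\mapsto\frac12|x_\beta|^2+(Q_\beta,x'),
\end{equation*}
where $x_\beta$ is the component of $x$ in $N_\beta$.
\end{Definition}

\section{Extension to the Levi subalgebras}

For an open subset $U\subset V$, let $\cA(U)$ be the ring of polynomials in the $x_a^{(j)}$, $j\geq1$, whose coefficients are holomorphic functions on $U$. We put $\cH_\ve(U)=\cA(U)[[\ve]]$ and define products by Wick's formula
\begin{equation}\label{Wick}
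\sum_{n\in\mathbb{Z}}f_{(n)}g\,z^{-n-1}=\mathrm{mult}\circ(e^{z\partial}\otimes1)\exp\Big(\ve^2\sum_{a,i,j}\frac{(-1)^i(i+j+1)!}{z^{i+j+2}}\frac{\partial}{\partial x_a^{(i)}}\otimes\frac{\partial}{\partial x_a^{(j)}}\Big)(f\otimes g).
\end{equation}
On polynomials, this is the Heisenberg vertex algebra with $[{x_a}_\lambda x_b]=\ve^2\delta_{a,b}\lambda$. Modulo $\ve^N$, the vertex algebra axioms are identities between polydifferential operators. They hold on polynomials, so $\cH_\ve(U)/\ve^N$ is a vertex algebra for every $N$. For $f,g\in\cA(U)$, we have $\no{fg}=fg+O(\ve^2)$ and $[f_\lambda g]=\ve^2\{f_\lambda g\}+O(\ve^4)$, where
\begin{equation}\label{Master}
\{f_\lambda g\}=\sum_{a,i,j}(-1)^i\frac{\partial g}{\partial x_a^{(j)}}(\lambda+\partial)^{i+j+1}\frac{\partial f}{\partial x_a^{(i)}}.
\end{equation}

We say that $\sum_j\ve^jf_j\in\cH_\ve(U)$ has {\it weight} $d$ if each $f_j$ has differential degree $j$ and satisfies Euler's identity of degree $d-j$ in the variables $x,x',x'',\dots$. Weights add under the normally ordered product, and $\ve\partial$ raises the weight by one. The coefficient $f_1$ is linear in $x'$, and we regard it as a $1$-form on $U$. For $f\in\cH(V)$ of weight $d$, the element $f^\ve=\ve^df(x/\ve)$ has weight $d$ and reduces to $\bar f$ modulo $\ve$.

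We call a graded subalgebra $B\subset\cH(\h)$ {\it regular} if it is freely generated by homogeneous elements $b_1,\dots,b_r$ with algebraically independent symbols. The algebras $\cW_{P,C}$ and $\cW_S$ are regular. Let $B_\ve$ be the $\CC[\ve]$-span of the ordered monomials in the $\partial^jb_l^\ve$. Algebraically independent functions remain so after adjoining all their $\partial$-derivatives. Therefore these monomials are linearly independent modulo $\ve$, and $B_\ve$ is the intersection of $\cH(\h)[\ve]$ with the rescaled algebra $B[\ve^{\pm1}]$. In particular, $B_\ve$ is a vertex algebra and $[{B_\ve}_\lambda B_\ve]\subset\ve^2B_\ve[\lambda]$.

In the rest of the paper, we fix a graded homomorphism $\phi\colon\cW\to\cH(V)$. The symbols of the $\phi(w_i)$ form a polynomial map $F\colon V\to\CC^r$, which we call the symbol of $\phi$. If $F$ is dominant, the same linear independence shows that $\phi$ is injective. In particular, $\Phi_{S,Q}$ is injective.

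\begin{Lemma}\label{Ext}
Let $B\supset\mu_C(\cW)$ be regular, and write $\pi=G\circ\bar b$ with $\bar b=(\bar b_1,\dots,\bar b_r)$. Let $u\colon U\to\CC^r$ be a holomorphic map such that $G\circ u=F$ and $\det dG(u)$ vanishes nowhere. Then there is a unique $\CC[\ve]$-linear homomorphism $\psi\colon B_\ve\to\cH_\ve(U)$ with
\begin{equation*}
\psi(\mu_C(w_i)^\ve)=\phi(w_i)^\ve,\qquad\psi(b_l^\ve)\equiv u_l\pmod\ve.
\end{equation*}
It preserves weights.
\end{Lemma}
We prove Lemma~\ref{Ext} in Appendix A. The next lemma will be applied to the images of the conformal vectors.

\begin{Lemma}\label{Vir}
Let $T=t+\ve\theta+\cdots\in\cH_\ve(U)$ have weight $2$ and satisfy $[T_\lambda T]=\ve^2(\partial+2\lambda)T+\frac{c}{12}\ve^4\lambda^3$.
\begin{enumerate}
\item We have $|\nabla t|^2=2t$. If $t=0$, then $T=0$.
\item Suppose that $\nabla t(x_0)=0$. Let $H$ be the Hessian of $t$ at $x_0$ and let $Q\in V$ be the vector dual to $\theta$ at $x_0$. Then $H^2=H$, $HQ=Q$ and $c=\operatorname{rank}H-12|Q|^2$.
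\end{enumerate}
\end{Lemma}
\begin{proof}
The equation $T_{(1)}T=2\ve^2T$ gives $|\nabla t|^2=2t$. It also shows that if $T$ is divisible by $\ve^j$, then $T$ is divisible by $\ve^{2j}$. This proves (1).

For (2), we take Taylor expansions at $x_0$. We assign the degree $1$ to $x-x_0$ and the degree $j+1$ to $x^{(j)}$. By \eqref{Wick}, the $n$-th product is homogeneous of degree $-n-1$. The lowest component of $T$ is $T^0=\frac12(H(x-x_0),x-x_0)+\ve(Q,x')$, of degree $2$. Hence $T^0$ satisfies the same relation as $T$. Since
\begin{equation*}
T^0_{(1)}T^0=\ve^2\big(|H(x-x_0)|^2+2\ve(HQ,x')\big),\qquad T^0_{(3)}T^0=\ve^4\Big(\frac12\operatorname{tr}H^2-6|Q|^2\Big),
\end{equation*}
we obtain (2).
\end{proof}

Let $\h^\circ$ be the complement of the root hyperplanes and $V^\circ=F^{-1}(\pi(\h^\circ))$.
\begin{Proposition}\label{Dominant}
The set $V^\circ$ is non-empty if and only if $\phi$ is injective. This holds whenever $c_P\neq0$ for all non-empty parabolic $P$, and so for all but finitely many $k$.
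\end{Proposition}
\begin{proof}
Among the pairs $(x_0,y_0)$ with $F(x_0)=\pi(y_0)$, choose one for which $P=R_{y_0}$ has the fewest elements. Choose $C$ such that $P$ is $C$-standard, and take $B=\cW_{P,C}$. The map $G\colon\h/W_P\to\h/W$ is locally biholomorphic at $\bar b(y_0)$. So Lemma~\ref{Ext} gives $\psi$ near $x_0$, with $u(x_0)=\bar b(y_0)$.

If $P$ is empty, the elements $\psi(J_v)$ satisfy the Heisenberg relations. By \eqref{Master}, the gradients of their symbols span a space of dimension $r$. Thus $F$ is dominant and $\phi$ is injective.

Suppose that $P$ is not empty. For $x$ near $x_0$, we have $u(x)=\bar b(y)$ for some $y$ near $y_0$. Then $R_y\subset P$, and minimality gives $y_P=0$. By Lemma~\ref{Vir}(1), $\psi(T_{P,C}^\ve)=0$. Hence $c_P=0$. Also, $\psi$ kills the generators of $B$ lying in $\cH(\h_P)$, because they are eigenvectors of $(T_{P,C})_{(1)}$ with non-zero eigenvalues. Thus the graded dimension of $\phi(\cW)$ is at most that of $\cH(P^\perp)$. If $\phi$ were injective, we would have
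\begin{equation*}
\prod_{i=1}^r\prod_{j\geq d_i}(1-s^j)^{-1}\leq\prod_{j\geq1}(1-s^j)^{1-r}\qquad(0<s<1).
\end{equation*}
This would bound $\prod_{j\geq1}(1-s^j)^{-1}$ by a rational function as $s\to1$, which is impossible.
\end{proof}

From now on, $\phi$ is injective. By Lemma~\ref{Vir}(2) at $x_0=0$, we have $\phi(w_1)=\frac12(Hx,x)+(Q,x')$ for an orthogonal projection $H$. The operator $\phi(w_1)_{(1)}$ is the weight operator of the tensor factor $\cH(HV)$. On $\phi(\cW)$ it acts as the total weight, so $\phi(\cW)\subset\cH(HV)$. Replacing $V$ by $HV$, we assume that
\begin{equation}\label{Conf}
F_1(x)=\frac12|x|^2.
\end{equation}

\section{The symbol of a realization}

The set $\widetilde V=\{(x,y)\in V\times\h^\circ\mid F(x)=\pi(y)\}$ is a covering of the dense open set $V^\circ$, with the group $W$. We use $x$ as a local coordinate on $\widetilde V$. Lemma~\ref{Ext} for $B=\cH(\h)$ and $u=y$ gives local homomorphisms. By uniqueness, they glue to a homomorphism $\psi^C$ over $\widetilde V$. We write
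\begin{equation*}
Y_v^C=\psi^C(J_v)=y_v+\ve a_v^C+\cdots,\qquad [{Y_v^C}_\lambda Y_w^C]=\ve^2(v,w)\lambda\qquad(v,w\in\h).
\end{equation*}
Define $\xi_{x,y}\colon\h\to V$ by $\xi_{x,y}v=\nabla y_v$, and let $A_v$ be the Hessian of $y_v$. By \eqref{Master}, the coefficient of $\ve^2$ in the above relation gives
\begin{equation}\label{Flat}
(\nabla y_v,\nabla y_w)=(v,w),\qquad A_v\nabla y_w=0.
\end{equation}

We will often use the following consequence of Lemma~\ref{Ext}.
\begin{Lemma}\label{Local}
Let $F(x_0)=\pi(y_0)$ and let $P=R_{y_0}$ be $C$-standard. Near $(x_0,y_0)$, the elements
\begin{equation*}
Y_v^C\quad(v\in P^\perp),\qquad\psi^C(T_{P,C}^\ve)=t_P+\ve\theta_P+\cdots
\end{equation*}
are pulled back from holomorphic elements on a neighborhood of $x_0$ in $V$. Here $t_P=\frac12|y_P|^2$.
\end{Lemma}
\begin{proof}
We apply Lemma~\ref{Ext} to $\cW_{P,C}$ near $x_0$, as in the proof of Proposition~\ref{Dominant}. By uniqueness, the resulting homomorphism is the restriction of $\psi^C$.
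\end{proof}

\begin{Definition}
A {\it section} is a linear isometric embedding $\xi\colon\h\to V$ such that $F(\xi y)=\pi(y)$ and $\nabla F_i(\xi y)=\xi\nabla\pi_i(y)$ for all $y\in\h$ and all $i$.
\end{Definition}

Each $\xi_{x,y}$ is a section. Indeed, the gradient of \eqref{Conf} gives $x=\xi_{x,y}y$. By \eqref{Flat}, $\xi_{x,y}$ is isometric and is constant along the flows of the vector fields $\nabla y_v$. These flows therefore send $(x,y)$ to $(x+\xi_{x,y}v,y+v)$ for small $v$. So the required polynomial identities hold on an open subset of $\h$.

Conversely, a section $\xi$ defines a map $\tilde\xi\colon\h^\circ\to\widetilde V$, $y\mapsto(\xi y,y)$. We have $\xi_{\tilde\xi(y)}=\xi$, because both maps send the basis $\{\nabla\pi_i(y)\}$ to $\{\nabla F_i(\xi y)\}$. If $\xi$ is a section and $\sigma\in W$, then $\xi\sigma$ is also a section.

We call a point of $\gamma^\perp$ {\it generic} if it lies on no other root hyperplane.
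\begin{Lemma}\label{Log}
Let $\omega$ be a closed holomorphic vector valued $1$-form on $\h^\circ$ which is invariant under dilations. Suppose that $y_\gamma\omega$ is holomorphic at the generic points of $\gamma^\perp$ for each root $\gamma$. Then $\omega=\sum_{\gamma\in C}\omega_\gamma\,d\log y_\gamma$ with constant $\omega_\gamma$.
\end{Lemma}
\begin{proof}
After subtracting such a sum, we may assume that the periods of $\omega$ around the hyperplanes vanish. Near a generic point of $\gamma^\perp$, we then have $\omega=df$ with $f$ holomorphic off $\gamma^\perp$. Since $y_\gamma\,\partial f/\partial y_\gamma$ is holomorphic, so is $f$. By Hartogs' theorem, $\omega$ is holomorphic on $\h$. Its coefficients have degree $-1$, so $\omega=0$.
\end{proof}

\begin{Proposition}\label{Decomp}
For each section $\xi$, there is an orthogonal decomposition $V=\xi\h\oplus\bigoplus_{\gamma\in C}E_\gamma$ such that
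\begin{equation}\label{Hess}
A_v(\tilde\xi(y))=\sum_{\gamma\in C}\frac{(\gamma,v)}{y_\gamma}\Pi_\gamma,
\end{equation}
where $\Pi_\gamma$ is the orthogonal projection to $E_\gamma$. If $R_{y_0}=P$, then $\nabla t_P(\xi y_0)=0$, and the Hessian of $t_P$ at $\xi y_0$ is the orthogonal projection to $\xi\h_P\oplus\bigoplus_{\gamma\in P\cap C}E_\gamma$.
\end{Proposition}
\begin{proof}
Differentiating $A_v\nabla y_w=0$, we see that the derivative of $A_v$ along $\nabla y_w$ is $-A_vA_w$. This operator is self-adjoint, so $A_vA_w=A_wA_v$. Hence the $1$-form $v\mapsto A_v(\tilde\xi(y))$ on $\h^\circ$ is closed. It is invariant under dilations.

Let $y_0$ be a generic point of $\gamma^\perp$. By Lemma~\ref{Local}, the operators $A_v$ for $v\perp\gamma$ are holomorphic at $\xi y_0$. So is the Hessian $(\xi\gamma,\cdot)\xi\gamma+y_\gamma A_\gamma$ of $\frac12y_\gamma^2$. Let $H_\gamma$ be its value at $\xi y_0$. Lemma~\ref{Log} gives \eqref{Hess} with $\Pi_\gamma=H_\gamma-(\xi\gamma,\cdot)\xi\gamma$.

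Along the section, we have $\nabla t_P=\xi y_P$. For $P=\{\pm\gamma\}$, this shows that $H_\gamma\xi\gamma=\xi\gamma$ and, by Lemma~\ref{Vir}(2), that $H_\gamma$ is idempotent. So $\Pi_\gamma$ is a self-adjoint idempotent. By \eqref{Hess}, the Hessian of $t_P$ along the section is the sum of the projection to $\xi\h_P$ and
\begin{equation*}
\sum_{\gamma\in C}\frac{(\gamma,y_P)}{y_\gamma}\Pi_\gamma.
\end{equation*}
For $P=R$, this Hessian is the identity by \eqref{Conf}. Idempotents whose sum is the identity give a direct sum decomposition, because their ranks add up to $\dim V$. This proves the first assertion. Letting $y\to y_0$ proves the second.
\end{proof}

We put $E_{-\gamma}=E_\gamma$, $m_\gamma(\xi)=\dim E_\gamma$ and $N_\gamma(\xi)=\CC\xi\gamma\oplus E_\gamma$. Then $m_\gamma(\xi\sigma)=m_{\sigma\gamma}(\xi)$ for $\sigma\in W$. Since $\Pi_\gamma$ is a period, $m_\gamma$ is locally constant in holomorphic families of sections.

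\begin{Lemma}\label{Sphere}
Let $\xi$ be a section, $\beta$ a root and $e\in N_\beta(\xi)$ a unit vector. Define $\xi_e$ by $\xi_e=\xi$ on $\beta^\perp$ and $\xi_e\beta=e$. Then $\xi_e$ is a section and $N_\beta(\xi_e)=N_\beta(\xi)$.
\end{Lemma}
\begin{proof}
Let $y_0$ be a generic point of $\beta^\perp$, $x_0=\xi y_0$ and $N=N_\beta(\xi)$. The functions $t=\frac12y_\beta^2$ and $y_v$ for $v\perp\beta$ are holomorphic near $x_0$. Put $Z=\nabla t$ and $g(x)=x-x_0-Z(x)$. By \eqref{Flat}, the functions $g$, $y_v$ and $\nabla y_v$ for $v\perp\beta$ are constant along $Z$.

The differential of $g$ at $x_0$ is $1-H_\beta$. Hence $M=\{(1-H_\beta)g=0\}$ is a $Z$-invariant submanifold whose tangent space at $x_0$ is $N$. On $M$, the linear part of $Z$ at $x_0$ is the identity. So all points of $M$ near $x_0$ flow to $x_0$ in negative time, and the above functions are constant on $M$. In particular $Z=x-x_0$ on $M$. The trajectories are therefore rays, and $M=x_0+N$ near $x_0$. On $M$, we also have $t=\frac12|Z|^2=\frac12|x-x_0|^2$.

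Near $x_0$, each $F_i$ is the polynomial in $t$ and the $y_v$, $v\perp\beta$, which expresses $\pi_i$. By the chain rule, the equations of a section hold for $\xi_e$ at $y_0+s\beta$ for small $s$. They are polynomial and $y_0$ is any generic point, so they hold on $\h$. Finally, $N_\beta(\xi_e)$ and $N_\beta(\xi)$ are both the image of the Hessian of $t$ at $x_0$.
\end{proof}

\section{The first order term of a realization}

The coefficient of $\ve^3$ in $[{Y_v^C}_\lambda Y_w^C]$ gives $\{{y_v}_\lambda a_w^C\}+\{{a_v^C}_\lambda y_w\}=0$. We set $\lambda=0$ and collect the terms containing $x''$. By \eqref{Master}, they are $a_w^C(A_vx'')+da_v^C(\nabla y_w,x'')$. Therefore
\begin{equation}\label{First}
da_v^C(\nabla y_w,z)=0\qquad\text{for all }z\in\ker A_v.
\end{equation}

Let $\beta$ be a simple root of $C$ and $C'=s_\beta C$. By the uniqueness in Lemma~\ref{Ext}, $\psi^{C'}\circ s_\beta$ and $\psi^C$ agree on the algebra $\cH(\beta^\perp)\otimes\Vir_\beta$. In other words,
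\begin{equation}\label{Wall}
Y_v^{C'}=Y_v^C\quad(v\perp\beta),\qquad
\frac12\no{Y_\beta^{C'}Y_\beta^{C'}}-\ve q_\beta\partial Y_\beta^{C'}=\frac12\no{Y_\beta^CY_\beta^C}+\ve q_\beta\partial Y_\beta^C.
\end{equation}
We regard $a^C$ as an $\h$-valued $1$-form. Then \eqref{Wall} gives $a^{C'}=a^C+2q_\beta\beta\,d\log y_\beta$. Hence the form
\begin{equation*}
a=a^C+\sum_{\gamma\in C}q_\gamma\gamma\,d\log y_\gamma
\end{equation*}
does not depend on $C$. It is $W$-equivariant, by $\mu_{\sigma C}=\sigma\circ\mu_C$ and uniqueness.

\begin{Lemma}\label{Residue}
For each section $\xi$, there are numbers $p_\gamma(\xi)=-p_{-\gamma}(\xi)$ such that
\begin{equation*}
\tilde\xi^*a=\sum_{\gamma\in C}p_\gamma(\xi)\gamma\,d\log y_\gamma.
\end{equation*}
They satisfy $p_\gamma(\xi\sigma)=p_{\sigma\gamma}(\xi)$ for $\sigma\in W$. If $P=R_{y_0}$ is $C$-standard, then at the point $\xi y_0$ we have
\begin{equation}\label{Theta}
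\theta_P(\xi v)=\sum_{\gamma\in P\cap C}p_\gamma(\xi)(\gamma,v)\qquad(v\in\h).
\end{equation}
\end{Lemma}
\begin{proof}
The form $\tilde\xi^*a$ is closed by \eqref{Flat} and \eqref{First}. It is invariant under dilations, since $Y_v^C$ has weight one. By the formula for $T_{P,C}$, we have
\begin{equation}\label{ThetaP}
\theta_P=(y_P,a^C)+\sum_{\gamma\in P\cap C}q_\gamma\,dy_\gamma.
\end{equation}
Given a root $\gamma$, we choose $C$ such that $\gamma$ is simple and apply Lemma~\ref{Local} to $P=\{\pm\gamma\}$. We find that $y_\gamma\tilde\xi^*a_\gamma$ and $\tilde\xi^*a_v$ for $v\perp\gamma$ are holomorphic at the generic points of $\gamma^\perp$. So Lemma~\ref{Log} applies, and the residue along $\gamma^\perp$ is a multiple of $\gamma$. The rule for $\xi\sigma$ follows from the equivariance of $a$. To obtain \eqref{Theta}, we substitute $\tilde\xi^*a^C=\sum_{\gamma\in C}(p_\gamma-q_\gamma)\gamma\,d\log y_\gamma$ in \eqref{ThetaP} and let $y\to y_0$.
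\end{proof}

We fix a section $\xi$ and omit it from the notation. Let $R'=\{\gamma\in R\mid m_\gamma>0\}$. For a parabolic $P$, we put
\begin{equation*}
\Lambda_P(p)=\Big|\sum_{\gamma\in P\cap C}p_\gamma\gamma\Big|^2-\sum_{\gamma\in P\cap C}p_\gamma^2,
\end{equation*}
and we define $\Lambda_P(q)$ in the same way. Neither number depends on $C$.

\begin{Proposition}\label{Relations}
The following relations hold.
\begin{enumerate}
\item If $\beta\in R'$, then $s_\beta R'=R'$ and $p_{s_\beta\gamma}=p_\gamma$ for all $\gamma\neq\pm\beta$.
\item If $\gamma\notin R'$, then $p_\gamma^2=q_\gamma^2$.
\item We have $\Lambda_P(p)=\Lambda_P(q)$ for every parabolic $P$.
\item If $\beta,\gamma\in R'$ are neither proportional nor orthogonal, then $p_\beta=0$ and $12q_\beta^2=-m_\beta$.
\end{enumerate}
\end{Proposition}
\begin{proof}
First, we show (1). Let $e=e(s)$ be a holomorphic curve of unit vectors in $N_\beta$. Consider the map $(s,y)\mapsto(\xi_{e(s)}y,y)$ to $\widetilde V$. Its derivative in $s$ is the vector $y_\beta\dot e$, which lies in $N_\beta\cap e^\perp$. By Lemma~\ref{Sphere}, this is the space $E_\beta$ of the section $\xi_e$. By \eqref{Hess}, it is killed by $A_v$ for $v\perp\beta$. So \eqref{First} shows that the pull-back of $a_v$ is closed for $v\perp\beta$. Its periods are then independent of $s$, that is, the numbers $p_\gamma(\xi_e)(\gamma,v)$ are independent of $s$.

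Since $\dim N_\beta\geq2$, the unit vectors form a connected manifold. Therefore $m_\gamma(\xi_e)$ for all $\gamma$, and $p_\gamma(\xi_e)$ for $\gamma\neq\pm\beta$, do not depend on $e$. The vectors $e=\pm\xi\beta$ give the sections $\xi$ and $\xi s_\beta$. This proves (1). As a consequence, for $\beta\in P\cap R'$ we have
\begin{equation}\label{Orth}
\sum_{\gamma\in P\cap C,\ \gamma\neq\pm\beta}p_\gamma(\gamma,\beta)=0,
\end{equation}
because the vector $\sum_{\gamma\in P\setminus\{\pm\beta\}}p_\gamma\gamma$ is fixed by $s_\beta$.

Next, we show (2) and (3). Let $P=R_{y_0}$ be $C$-standard, and let $Q_P\in V$ be dual to $\theta_P$ at $\xi y_0$. For $\beta\in P\cap R'$, all the sections $\xi_e$ send $y_0$ to the same point. Applying \eqref{Theta} and \eqref{Orth} to them, we get
\begin{equation}\label{Qe}
(Q_P,e)=p_\beta(\xi_e)\qquad\text{for all unit vectors }e\in N_\beta.
\end{equation}
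The unit vectors span $N_\beta$. Hence $n_\beta=|\Pi_\beta Q_P|^2$ does not depend on the choice of $P\ni\beta$, $C$ and $y_0$. We put $n_\beta=0$ for $\beta\notin R'$. By Lemma~\ref{Vir}(2), Proposition~\ref{Decomp} and \eqref{Theta},
\begin{equation*}
c_P=\dim\h_P+\sum_{\gamma\in P\cap C}(m_\gamma-12n_\gamma)-12\Big|\sum_{\gamma\in P\cap C}p_\gamma\gamma\Big|^2.
\end{equation*}
We compare this with the value of $c_P$ in Theorem~\ref{Known}. For $P=\{\pm\gamma\}$, we obtain
\begin{equation}\label{Rank1c}
m_\gamma-12n_\gamma=12(p_\gamma^2-q_\gamma^2),
\end{equation}
which gives (2). Substituting \eqref{Rank1c} in the case of a general $P$ gives (3).

Finally, we show (4). By (1), the root system generated by $\beta$ and $\gamma$ under reflections is contained in $R'$. Suppose that it has type $B_2$ or $G_2$. Then it contains a root $\gamma'\perp\gamma$, and $s_{\gamma'}\beta=-s_\gamma\beta$. So (1) gives $p_\beta=-p_\beta$. Suppose that it has type $A_2$. Then it contains roots $\beta_1=\beta,\beta_2,\beta_3$ with sum zero, and the reflection in each one sends the second to minus the third. So $p_{\beta_i}=-p_{\beta_j}$ for all $i\neq j$. In both cases $p_\beta=0$. The sections $\xi_e$ for $e\in N_\beta$ have the same set $R'$, so $p_\beta(\xi_e)=0$ as well. Now $n_\beta=0$ by \eqref{Qe}, and \eqref{Rank1c} gives (4).
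\end{proof}

It remains to solve these relations. This is a calculation in root systems of rank two, which we carry out in Appendix B.
\begin{Lemma}\label{Roots}
Under the assumptions of Theorem~\ref{Main}, there is a positive system $C$ such that $S=R'\cap C$ consists of pairwise orthogonal $C$-admissible roots and $p_\gamma=q_\gamma$ for all $\gamma\in C\setminus S$.
\end{Lemma}

\section{Free bosons and principal $W$-algebras}

The following lemma says that a single residue controls the poles at all orders in $\ve$. Its proof is in Appendix C.
\begin{Lemma}\label{Poles}
Let $y$ be a holomorphic function near $x_0$ with $y(x_0)=0$ and $|\nabla y|^2=1$. Let $Y=y+\ve Y_1+\ve^2Y_2+\cdots$ be an element of weight one, defined where $y\neq0$. Suppose that $[Y_\lambda Y]=\ve^2\lambda$ and that $\frac12\no{YY}+\ve q\partial Y$ is holomorphic at $x_0$ for some $q\in\CC$. Then $Y_1-\kappa\,d\log y$ is holomorphic at $x_0$ for a constant $\kappa$. If $\kappa=0$, then every $Y_j$ is holomorphic at $x_0$.
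\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{Main}]
We take the section $\xi$ attached to a point of $\widetilde V$, and we choose $C$ and $S$ as in Lemma~\ref{Roots}.

First, we determine $F$. The sections attached to nearby points have the same set $R'$. By \eqref{Hess}, $A_v=0$ near our point for $v\in S^\perp$. So $y_v=(\xi v,x)$ there. For $\beta\in S$, \eqref{Hess} shows that the Hessian $H$ of $\frac12y_\beta^2$ at $(x,y)$ is the orthogonal projection to $N_\beta(\xi_{x,y})$. Differentiating $H^2=H$, we see that the third derivative of $y_\beta^2$ vanishes whenever two of its arguments lie in the same eigenspace of $H$. It is a symmetric trilinear form and there are only two eigenspaces, so it is zero. Thus $H$ is constant.

We identify $S^\perp$ with $\xi(S^\perp)$. By Proposition~\ref{Decomp} and homogeneity, we have
\begin{equation*}
V=S^\perp\oplus\bigoplus_{\beta\in S}N_\beta,\qquad y_v=(v,x)\quad(v\in S^\perp),\qquad y_\beta^2=|x_\beta|^2\quad(\beta\in S)
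\end{equation*}
near our point. Take $B=\cW_S$, so that $\bar b(y)$ consists of the $y_v$ and the $\frac12y_\beta^2$. Let $u(x)$ consist of the corresponding functions $(v,x)$ and $\frac12|x_\beta|^2$. Then $F=G\circ u$ on all of $V$.

This formula shows that any choice $\mathbf e=(e_\beta)$ of unit vectors $e_\beta\in N_\beta$ defines a section $\xi_{\mathbf e}$, which is the identity on $S^\perp$ and sends $\beta$ to $e_\beta$. These sections form a connected family containing $\xi$. By continuity and Proposition~\ref{Relations}(2),
\begin{equation}\label{Good}
p_\gamma(\xi_{\mathbf e})=q_\gamma\qquad\text{for all }\gamma\in C\setminus S\text{ and all }\mathbf e.
\end{equation}

Next, we extend $\phi$ to $\cW_S$. Up to a non-zero constant, $\det dG(\bar b(y))=\prod_{\gamma\in C\setminus S}y_\gamma$. Lemma~\ref{Ext} gives a homomorphism $\psi$ from $(\cW_S)_\ve$ over the complement of $D=\{\det dG(u(x))=0\}$. We claim that the images of the generators extend holomorphically to $V$.

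Let $\Sigma\subset\h$ be the set of points lying on at least two root hyperplanes. The map $\bar b$ is finite and the fibers of $u$ all have the same dimension. So $u^{-1}(\bar b(\Sigma))$ has codimension at least two. By Hartogs' theorem, it suffices to consider a point $x_0\in D$ outside this set. Then $u(x_0)=\bar b(y_0)$, where $y_0$ is a generic point of $\gamma^\perp$ for some $\gamma\in C\setminus S$. In particular, the functions $|x_\beta|^2$ do not vanish at $x_0$. Taking their square roots, we extend $y_0$ to a holomorphic map $y(x)$ near $x_0$ with $\bar b(y(x))=u(x)$. We have $x_0=\xi_{\mathbf e}y_0$ for some $\mathbf e$. Off the hypersurface $y_\gamma=0$, the map $y(x)$ is a sheet of $\widetilde V$, and $\psi$ is the restriction of $\psi^C$. So it is enough to show that all $Y_v^C$ are holomorphic at $x_0$.

Let $C_0$ be a positive system in which $\gamma$ is simple. By Lemma~\ref{Local}, $\psi^{C_0}(T_\gamma^\ve)$ and the $Y_v^{C_0}$ for $v\perp\gamma$ are holomorphic at $x_0$. Thus Lemma~\ref{Poles} applies to $Y_\gamma^{C_0}$. Restricting to the section $\xi_{\mathbf e}$, we find $\kappa=p_\gamma(\xi_{\mathbf e})-q_\gamma$, which is zero by \eqref{Good}. Hence all $Y_v^{C_0}$ are holomorphic at $x_0$.

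Both $C_0$ and $C$ contain $\gamma$. So a minimal gallery from $C_0$ to $C$ crosses only walls $\beta^\perp$ with $\beta\neq\pm\gamma$. At each crossing, \eqref{Wall} determines the new elements from the old ones, order by order in $\ve$. The only divisions are by $y_\beta$, which does not vanish at $x_0$. Therefore all $Y_v^C$ are holomorphic at $x_0$, and the claim follows.

Finally, $\psi(J_v)$ and $\psi(T_\beta^\ve)$ are holomorphic at the origin and have weights $1$ and $2$. A non-zero holomorphic term of positive differential degree has degree at least one in $x,x',\dots$. Therefore
\begin{equation*}
\psi(J_v)=(v,x),\qquad\psi(T_\beta^\ve)=\frac12|x_\beta|^2+\ve(Q_\beta,x')
\end{equation*}
for some constant vectors $Q_\beta\in V$. By Lemma~\ref{Vir}(2), $Q_\beta$ lies in $N_\beta$ and satisfies \eqref{Charge}. Setting $\ve=1$, we obtain $\phi=\Phi_{S,Q}$.
\end{proof}

\begin{Corollary}\label{Cor1}
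Under the assumptions of Theorem~\ref{Main}, every free boson realization has $\dim V\geq r$. If $\dim V=r$, it is the Miura map up to an isometry.
\end{Corollary}

\begin{Corollary}\label{Cor2}
Let $\g,\g_1,\dots,\g_m$ be simply laced simple Lie algebras with non-critical levels $k,k_1,\dots,k_m$, and let $k+h^\vee\neq1$. Let $B=\cH(V_0)\otimes\bigotimes_j\cW^{k_j}(\g_j)$, where $\dim V_0+\sum_j\operatorname{rank}\g_j=r$. Then every injective graded homomorphism $\cW^k(\g)\to B$ is a parabolic induction $\cW\to\cW_{P,C}$ followed by an isomorphism.
\end{Corollary}
\begin{proof}
We compose the homomorphism with the Miura maps of the $\g_j$. By Corollary~\ref{Cor1}, we may assume that $\mu_C(\cW)\subset B\subset\cH(\h)$. Let $q\neq0$ and $q_j$ be the constants \eqref{q} for $\g$ and $\g_j$.

Let $\alpha$ be a simple root of $\g_j$, normalized to be a unit vector. Then $B$ lies in the algebra generated by $\cH(\alpha^\perp)$ and $T=\frac12J_\alpha^2+q_j\partial J_\alpha$. So $s_\alpha$ preserves $\pi$, and $\alpha\in R$. Since this algebra contains $T_{R,C}$, we have $q_j=q\operatorname{ht}(\alpha)$, where $\operatorname{ht}$ is the height with respect to $C$.

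We now realize $T$ by two bosons. This gives a realization of $\cW$ on $\alpha^\perp\oplus\CC^2$ satisfying \eqref{Conf}. By Theorem~\ref{Main}, it equals $\Phi_{\{\beta\},Q}$ with $\dim N_\beta=2$, up to an isometry. The isometry identifies $\alpha^\perp$ with $\beta^\perp$, since each is the space of linear functions which are algebraic over $\CC[F_1,\dots,F_r]$. Comparing the background charges on the complementary planes gives $q_j^2=q^2$. Thus $\operatorname{ht}(\alpha)=\pm1$, with the same sign $q_j/q$ for all simple roots of $\g_j$.

Changing the signs of these roots and of the parameter $b$ of $\g_j$ does not change $B$. So we may assume that they are simple roots of $C$ and that $q_j=q$. By the Feigin--Frenkel duality (\cite{FF2}; see \cite{AFO} for all non-critical levels), the image of the Miura map depends on $b$ only through $q$. Hence $B=\cW_{P,C}$, where $P$ is generated by the simple roots of all the $\g_j$.
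\end{proof}

\begin{Remark}\label{Magic}
A connected group of isometries which preserves the symbol of $\Phi_{S,Q}$ fixes every polynomial which is algebraic over $\CC[F_1,\dots,F_r]$. So it fixes $S^\perp$ pointwise and preserves each $N_\beta$. For $r\geq2$, it therefore acts reducibly. The four magical solutions of \cite{R} are preserved by the irreducible actions of $SO(3)$, $SL(3)$, $Sp(6)$ and $F_4$. Thus we recover the results of \cite{M} and \cite{F} that they are not symbols of realizations of $W_3$.
\end{Remark}

\appendix
\section{The proof of Lemma~\ref{Ext}}

We write $f_i=\mu_C(w_i)^\ve$ as a linear combination $\widetilde G_i(b^\ve)$ of ordered monomials in the $(\ve\partial)^jb_l^\ve$. The terms without derivatives give the polynomial $G_i$. The elements $Z_l=\psi(b_l^\ve)$ must satisfy
\begin{equation*}
\widetilde G_i(Z)=\phi(w_i)^\ve,\qquad Z\equiv u\pmod\ve.
\end{equation*}
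Since $dG(u)$ is invertible, these equations have a unique solution, found order by order in $\ve$. Applying the Euler operator to $G(u)=F$ shows that $u_l$ has the same degree as $\bar b_l$. The recursion then shows that $Z_l$ has the same weight as $b_l$.

Let $\psi$ be the $\CC[\ve]$-linear map which sends each ordered monomial in the $\partial^jb_l^\ve$ to the same monomial in the $\partial^jZ_l$. We prove by induction on $N$ that $\psi$ is a homomorphism modulo $\ve^N$. The case $N=1$ holds because $B_\ve/\ve$ is a free commutative differential algebra. Assume the statement for $N$, and define
\begin{equation*}
E_\lambda(f,g)=\ve^{-N}\big([\psi(f)_\lambda\psi(g)]-\psi([f_\lambda g])\big)\bmod\ve\qquad(f,g\in B_\ve).
\end{equation*}
This depends only on $f$ and $g$ modulo $\ve$. All $\lambda$-brackets in $B_\ve$ and in $\cH_\ve(U)$ are divisible by $\ve$. So an error of order $\ve^N$ can be neglected in any term which contains a further $\lambda$-bracket. With this in mind, skew-symmetry and the formula
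\begin{equation*}
[f_\lambda\no{gh}]=\no{[f_\lambda g]h}+\no{g[f_\lambda h]}+\int_0^\lambda[[f_\lambda g]_\nu h]\,d\nu
\end{equation*}
give, modulo $\ve$,
\begin{equation*}
E_\lambda(f,g)=-E_{-\lambda-\partial}(g,f),\qquad E_\lambda(f,\no{gh})=E_\lambda(f,g)\psi(h)+\psi(g)E_\lambda(f,h).
\end{equation*}
In particular,
\begin{equation}\label{Chain}
E_\lambda(f,f_j)=\sum_l\frac{\partial G_j}{\partial u_l}(u)\,E_\lambda(f,b_l^\ve).
\end{equation}

On $\mu_C(\cW)_\ve$, the map $\psi$ agrees modulo $\ve^N$ with the homomorphism induced by $\phi$, because the two agree on the generators. Since $[{f_i}_\lambda f_j]$ is divisible by $\ve$ in this algebra, we get $E_\lambda(f_i,f_j)=0$. By \eqref{Chain}, $E_\lambda(f_i,b_l^\ve)=0$. By skew-symmetry and \eqref{Chain} again, $E_\lambda(b_l^\ve,b_m^\ve)=0$.

Thus the $Z_l$ satisfy the $\lambda$-bracket relations of the $b_l^\ve$ modulo $\ve^{N+1}$. In a freely generated graded vertex algebra, every product of ordered monomials can be rewritten in ordered monomials by using only these relations and the axioms (\cite{DK}). The same rewriting is valid for the $Z_l$. Hence $\psi$ is a homomorphism modulo $\ve^{N+1}$. \qed

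\section{The proof of Lemma~\ref{Roots}}

In this section, (1)--(4) refer to Proposition~\ref{Relations}. Let $q_l$ and $q_s$ be the values of $q$ on the long and the short roots. For a parabolic $P$ of type $A_2$, $B_2$ or $G_2$, the number $\Lambda_P(q)$ equals
\begin{equation}\label{Values}
q^2,\qquad2\sqrt2\,q_lq_s,\qquad q_l^2+q_s^2+4\sqrt3\,q_lq_s,
\end{equation}
respectively. In type $G_2$, we put $z=2b^2/3$. Then \eqref{q} gives
\begin{equation}\label{G2}
q_s^2=\frac{(z-2)^2}{4z},\qquad q_l^2=\frac{(3z-2)^2}{12z},\qquad\sqrt3\,\frac{q_l}{q_s}=\frac{3z-2}{z-2}.
\end{equation}

\subsection{The orthogonality}
Suppose that two roots of $R'$ are neither proportional nor orthogonal. Let $P$ be the parabolic subset of rank two containing them. By (1), $R'\cap P$ is an irreducible root system of rank two. By (4), we have $p=0$ and $q^2<0$ on it.

If $P\subset R'$, then $\Lambda_P(q)=0$ by (3), and $P$ has type $G_2$ by \eqref{Values}. Otherwise, $P$ has type $G_2$ and $R'\cap P$ consists of the roots of one length. In this case $\sum_{\gamma\in P}p_\gamma\gamma$ is fixed by the Weyl group of $R'\cap P$, so it vanishes. By (2), $\Lambda_P(p)$ is $-3q_l^2$ or $-3q_s^2$.

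In every case, (3) becomes
\begin{equation*}
Aq_l^2+4\sqrt3\,q_lq_s+A'q_s^2=0\qquad\text{with }(A,A')=(1,1),\ (4,1)\text{ or }(1,4).
\end{equation*}
Hence $q_l/q_s$ is a negative real number. By \eqref{G2}, we get $2/3<z<2$ and $q_l^2,q_s^2>0$. This contradicts (4). So non-proportional roots of $R'$ are orthogonal.

\subsection{The positive system}
For $\beta\in R'$, we replace $p_\beta$ by $\pm q_\beta$, with any signs such that $p_{-\beta}=-p_\beta$. By \eqref{Orth} and the orthogonality, this does not change any $\Lambda_P(p)$. Now $p_\gamma=\pm q_\gamma$ for all roots. We put
\begin{equation*}
\Theta=\{\gamma\in R^*\mid p_\gamma=q_\gamma\},\qquad\text{so that }R^*=\Theta\sqcup(-\Theta).
\end{equation*}
The set $R^*$ is empty, is equal to $R$, or consists of the roots of one length. In each case it is a root system. We claim that $\Theta\cap P$ is a positive system of $R^*\cap P$ for every parabolic $P$ of rank two. There is nothing to prove unless $R^*\cap P$ has one of the following types.

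{\it Type $A_2$.} The sum of the three vectors in $\Theta\cap P$ has length $2$ if they form a positive system, and it is zero otherwise. In the second case $\Lambda_P(p)=-3q^2\neq q^2=\Lambda_P(q)$, contrary to (3).

{\it Type $B_2$.} There are sixteen possibilities for $\Theta\cap P$. The eight positive systems give $\Lambda_P(p)=2\sqrt2\,q_lq_s$. The other eight give the opposite value, contrary to (3).

{\it Type $G_2$.} Let $\sigma_l$ and $\sigma_s$ be the sums of the unit vectors in $\Theta$ of the long and the short type. Each has length $2$ or is zero. Relation (3) says that
\begin{equation*}
|q_l\sigma_l+q_s\sigma_s|^2=4q_l^2+4q_s^2+4\sqrt3\,q_lq_s=\frac{2-c_R}{12}.
\end{equation*}
If both sums are non-zero, the angle between them is $\pi/6$. This holds exactly for the twelve positive systems. If both are zero, then $c_R=2$. If only $\sigma_l$ is zero, then $q_l=-\sqrt3\,q_s$, so that $z=4/3$, $q_s^2=1/12$ and $c_R=-2$. If only $\sigma_s$ is zero, then $z=1$, $q_l^2=1/12$ and $c_R=-2$. These central charges are excluded by assumption.

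This proves the claim. It follows that $\Theta$ is closed under addition in $R^*$, when the roots have their original lengths. So $\Theta$ is a positive system of $R^*$ (Chapter VI, \S1.7 in \cite{Bo}). We choose a positive system $C\supset\Theta$ of $R$. Then $p_\gamma=q_\gamma$ for $\gamma\in C\setminus R'$, both sides being zero if $\gamma\notin R^*$.

It remains to show that each $\beta\in R'\cap C$ is $C$-admissible. Let $K$ be the open cone in the real span of $R$ defined by $y_\gamma>0$ for $\gamma\in\Theta$. If $q_\beta\neq0$, the other choice of the sign of $p_\beta$ also gives a positive system. So $\beta^\perp$ is a wall of $K$. If $q_\beta=0$, then $s_\beta\Theta=\Theta$ by (1), and so $\beta^\perp$ meets $K$. In both cases, $\beta$ is a simple root for some Weyl chamber contained in $K$. \qed

\section{The proof of Lemma~\ref{Poles}}

Let $\cA$ be the ring of germs at $x_0$ of elements of $\cA(U)$, with $y'=\partial y$ inverted. The function $y$ is a prime element of $\cA$. If an element of $\cA[1/y]$ has a pole of order $m\geq1$, its derivative has a pole of order exactly $m+1$.

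Suppose that $Y_i$ is holomorphic for all $i<j$, where $j\geq1$. The coefficient of $\ve^j$ in $\frac12\no{YY}+\ve q\partial Y$ shows that $yY_j$ is holomorphic. We write $Y_j=fy'/y$, where $f\in\cA$ has differential degree $j-1$.

Let $\mathcal Dg$ be the coefficient of $\lambda$ in $\{y_\lambda g\}$. By \eqref{Master}, $\mathcal D$ is a derivation and
\begin{equation*}
\mathcal Dx^{(n)}=(n+1)\partial^n\nabla y,\qquad\mathcal Dy=1,\qquad\mathcal Dy'=0.
\end{equation*}
The coefficient of $\ve^{j+2}$ in $[Y_\lambda Y]$ shows that $\{y_\lambda Y_j\}+\{{Y_j}_\lambda y\}$ is holomorphic. By skew-symmetry, the coefficient of $\lambda$ in this sum is $2\mathcal DY_j$ plus a total derivative. Thus $\mathcal DY_j\in\cA+\partial(\cA[1/y])$. On the other hand,
\begin{equation*}
\mathcal DY_j=\partial\Big(\frac fy\Big)-\frac{\delta f}{y},\qquad\text{where }\delta=\partial-y'\mathcal D.
\end{equation*}
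A total derivative cannot have a simple pole. Hence $\delta f$ is divisible by $y$.

Since $\delta y=0$, the derivation $\delta$ acts on $\cA/y\cA$, and it kills the class $[f]$ of $f$. Suppose that $[f]$ depends on $x^{(n)}$ for some $n\geq1$, and take the largest such $n$. The element $\mathcal Dx^{(n)}$ involves only $x,\dots,x^{(n)}$. So the part of $\delta[f]$ containing $x^{(n+1)}$ is $\sum_ax_a^{(n+1)}\partial[f]/\partial x_a^{(n)}$, which is not zero. This is a contradiction. Therefore $[f]$ is a function on the hypersurface $y=0$. The equation $\delta[f]=0$ now says that $d[f]$ vanishes on the vector $x'-y'\nabla y$, which is an arbitrary tangent vector of the hypersurface. So $[f]$ is a constant.

For $j=1$, this constant is $\kappa$. For $j\geq2$, it has positive differential degree, so it is zero. Whenever $[f]=0$, the element $Y_j$ is holomorphic. The lemma follows by induction on $j$. \qed

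\begin{thebibliography}{99}
\bibitem{AFO} M. Aganagic, E. Frenkel and A. Okounkov, Quantum $q$-Langlands correspondence, Trans. Moscow Math. Soc. 79 (2018), 1--83.
\bibitem{A} T. Arakawa, Introduction to $W$-algebras and their representation theory, in Perspectives in Lie Theory, Springer INdAM Ser. 19 (2017), 179--250.
\bibitem{AKM} T. Arakawa, T. Kuwabara and F. Malikov, Localization of affine $W$-algebras, Comm. Math. Phys. 335 (2015), 143--182.
\bibitem{BBR} E. Bergshoeff, H. J. Boonstra and M. de Roo, Realisations of $W_3$ symmetry, arXiv:hep-th/9209065.
\bibitem{Bo} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann, 1968.
\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, Instanton moduli spaces and $\mathcal W$-algebras, Ast\'erisque 385 (2016).
\bibitem{DDR} S. R. Das, A. Dhar and S. K. Rama, Mod. Phys. Lett. A 6 (1991), 3055.
\bibitem{DK} A. De Sole and V. G. Kac, Freely generated vertex algebras and non-linear Lie conformal algebras, Comm. Math. Phys. 254 (2005), 659--694.
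\bibitem{DN} B. A. Dubrovin and S. P. Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham averaging method, Soviet Math. Dokl. 27 (1983), 665--669.
\bibitem{FL} V. A. Fateev and S. L. Lukyanov, Int. J. Mod. Phys. A 3 (1988), 507.
\bibitem{FZ} V. A. Fateev and A. B. Zamolodchikov, Nucl. Phys. B 280 (1987), 644.
\bibitem{FF1} B. Feigin and E. Frenkel, Quantization of the Drinfeld--Sokolov reduction, Phys. Lett. B 246 (1990), 75--81.
\bibitem{FF2} B. Feigin and E. Frenkel, Duality in $W$-algebras, Int. Math. Res. Not. (1991), no. 6, 75--82.
\bibitem{F} J. M. Figueroa-O'Farrill, A comment on the magical realizations of $W_3$, arXiv:hep-th/9401108.
\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, Vertex Algebras and Algebraic Curves, second edition, Amer. Math. Soc., 2004.
\bibitem{G} N. Genra, Screening operators and parabolic inductions for affine $\mathcal W$-algebras, Adv. Math. 369 (2020), arXiv:1806.04417.
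\bibitem{LP} H. Lu and C. N. Pope, On realisations of $W$ algebras, arXiv:hep-th/9204038.
\bibitem{LPSW} H. Lu, C. N. Pope, S. Schrans and X. J. Wang, New realisations of $W$ algebras and $W$ strings, arXiv:hep-th/9203024.
\bibitem{LPSX} H. Lu, C. N. Pope, S. Schrans and K. W. Xu, The complete spectrum of the $W_N$ string, arXiv:hep-th/9201050.
\bibitem{M} N. Mohammedi, Mod. Phys. Lett. A 6 (1991), 2977.
\bibitem{R} L. J. Romans, Realisations of classical and quantum $W_3$ symmetry, Nucl. Phys. B 352 (1991), 829.
\bibitem{T} C.-L. Terng, Isoparametric submanifolds and their Coxeter groups, J. Differential Geom. 21 (1985), 79--107.
\bibitem{Wa} G. M. T. Watts, A note on $W$-algebra realisations, arXiv:hep-th/9205013.
\bibitem{Z} A. B. Zamolodchikov, Infinite additional symmetries in two-dimensional conformal quantum field theory, Theor. Math. Phys. 65 (1985), 1205--1213.
\end{thebibliography}
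\end{document}
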